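\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{L\"owner Vector Fields and the Pfaltzgraff--Royster Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C55, 30C35, 30C62}
\keywords{Univalent function, integral transform, L\"owner chain, complete vector field, Koebe function}

\begin{abstract}
We study the exponents $\alpha$ for which $\int (f')^\alpha$ is univalent for every univalent function $f$ in the unit disk. This is known to hold for $|\alpha|\le 1/4$ and to fail for $|\alpha|>1/3$, $\alpha\neq1$. We prove that neither bound is sharp: the property holds in a disk of radius greater than $1/4$, and it fails at every point of the circle $|\alpha|=1/3$ and at $\alpha=3i/10$. The classical bounds $1/4$ and $1/2$ for the transform $\int (f/z)^\alpha$ are not sharp either.
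\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the class of univalent functions $f(z)=z+a_2z^2+\dots$ in the unit disk $\D$. The study of the transform
\[
 I_\alpha f(z)=\int_0^z f'(s)^\alpha\,ds,\qquad \alpha\in\C,
\]
goes back to the 1960s. Duren, Shapiro and Shields \cite{DSS} proved that $I_\alpha$ maps $S$ into itself for $|\alpha|\le(\sqrt5-2)/3$. The L\"owner equation led to better constants: $1/6$, due to Becker \cite{Becker}, and then $1/4$, obtained by Pfaltzgraff \cite{Pfaltzgraff} in 1975. In the opposite direction, Royster \cite{Royster} showed in 1965 that $I_\alpha$ does not preserve $S$ if $|\alpha|>1/3$ and $\alpha\ne1$.

Closing this gap is a classical problem, see \cite[Problem 6.15]{HL}, \cite[Chapter 15]{Goodman} and the account in \cite{HW}. Results for subclasses point to $1/3$. For instance, $I_\alpha$ preserves close-to-convex functions for real $\alpha\in[-1/3,1]$, see \cite{MW}. For the whole class $S$, to our knowledge, no exponent with $1/4<|\alpha|\le1/3$ has been decided. The transform
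\[
 J_\alpha f(z)=\int_0^z \bigl(f(s)/s\bigr)^\alpha\,ds
\]
has a similar history. Kim and Merkes \cite{KM} proved that it preserves $S$ for $|\alpha|\le1/4$ and does not for $|\alpha|>1/2$.

We consider two questions. Does $I_\alpha$ preserve univalence up to Royster's bound? If it does not, is Pfaltzgraff's bound the true one? Both answers are negative. Let $r_I$ and $r_J$ be the radii of the largest disks centered at $\alpha=0$ in which $I_\alpha$ and $J_\alpha$ preserve $S$. We prove that
\begin{equation}\label{eq:main}
 \frac14<r_I<\frac3{10},\qquad \frac14<r_J<\frac9{20}.
\end{equation}
We do not determine the exact radii. The lower bounds come from a compactness argument, and give no numerical value for the gain over $1/4$.

Our notation for vector fields follows Ivanov, Tochin and Vasil'ev \cite{ITV}. They expand L\"owner vector fields in the basis $\ell_n(z)=-z^{n+1}$ and separate the slit field $\ell_{-2}$ from the complete fields $\ell_{-1},\ell_0,\ell_1$, whose flows are M\"obius maps and only reparameterize the domain. The transform $I_\alpha$ commutes with the flows of $\ell_{-1}$ and $\ell_0$, but not with that of $\ell_1$. The first fact gives a renormalization procedure, which leads to the lower bounds. The second gives counterexamples without changing the slit at all.

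Section~\ref{sec:prelim} collects the invariance properties of $I_\alpha$, the distortion estimates, and the facts about vector fields that we need.

In Section~\ref{sec:counter} we show that at the Koebe function $I_\alpha$ acts diagonally on the fields $\ell_n$, with eigenvalues
\[
 \lambda_n(\alpha)=\frac{(n-2)\,\alpha}{n+1-3\alpha}.
\]
Three examples, corresponding to $\lambda_1$, $\lambda_3$ and $\lambda_0$, exclude the entire circle $|\alpha|=1/3$, including the real points $\pm1/3$ (Theorem~\ref{th:circle}). The first example also excludes $\alpha=3i/10$ (Theorem~\ref{th:explicit}).

In Section~\ref{sec:chain} we examine the L\"owner chain behind Pfaltzgraff's theorem in the borderline case, where its vector field may become tangent to the boundary. We find a rigid condition that must hold if two boundary points have the same image.

In Section~\ref{sec:beyond} we show that this condition cannot occur for our transforms, and complete the proof of \eqref{eq:main} (Theorems~\ref{th:lower} and~\ref{th:KM}). The Appendix contains the numerical values used in Section~\ref{sec:counter}.

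\section{Preliminaries}\label{sec:prelim}

\subsection{The transform $I_\alpha$}
Let $f$ be holomorphic and locally univalent in a simply connected domain. By $I_\alpha f$ we mean a primitive of a branch of $(f')^\alpha$. It is defined up to an affine map of the target, which does not affect univalence. The transform commutes with complex affine changes of the variable, so $\D$ can be replaced by any disk. Put
\[
 \A=\{\alpha\in\C:\ I_\alpha f\text{ is univalent for every }f\in S\}.
\]
By Hurwitz's theorem, $\A$ is closed. Royster's theorem states that $\A\setminus\{1\}\subset\{|\alpha|\le1/3\}$.

\begin{lemma}\label{lem:transfer}
If $\alpha\in\A$ and $f$ is univalent in the upper half-plane $\HH$, then $I_\alpha f$ is univalent in $\HH$.
\end{lemma}
\begin{proof}
Any two points of $\HH$ lie in a disk contained in $\HH$.
\end{proof}

\subsection{Distortion estimates}
Let $D$ be a disk or $\HH$. We put $\rho(z)=(R^2-|z-a|^2)/R$ if $D=\{|z-a|<R\}$, and $\rho(z)=2\im z$ if $D=\HH$. Then $\rho$ is concave, $\rho\ge\dist(\cdot,\partial D)$ in $D$, and $2|dz|/\rho$ is the hyperbolic metric. The hyperbolic distance $d$ satisfies
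\begin{equation}\label{eq:cosh}
 \cosh d(z,z')=1+\frac{2|z-z'|^2}{\rho(z)\rho(z')}.
\end{equation}
With $\partial=\partial/\partial z$, we have $|\partial\rho|<1$ in a disk and $|\partial\rho|=1$ in $\HH$.

\begin{theorem}[see {\cite[Chapters 2 and 3]{Duren}}]\label{th:distortion}\
\begin{enumerate}
\item If $f$ is univalent in $D$, then $|\rho f''/f'+2\,\partial\rho|\le4$.
\item If $h$ is univalent and has no zeros in $\HH$, then $\rho\,|h'/h|\le4$.
\item If $f$ is univalent in a disk and vanishes at its center $a$, then $h=f/(z-a)$ satisfies $\rho\,|h'/h|\le4$.
\end{enumerate}
If $D=\HH$ and equality holds at some point in {\rm(1)} or {\rm(2)}, then $f=AM^2+B$ or $h=AM^2$, respectively, where $A,B$ are constants and $M$ is an automorphism of $\HH$. Equality then holds exactly on the geodesic $M^{-1}(i\R_+)$.
\end{theorem}

Parts (1) and (2) are invariant forms of Bieberbach's inequality and Koebe's one-quarter theorem. Part (3) follows from Grunsky's bound $|\log(zf'/f)|\le\log\frac{1+|z|}{1-|z|}$ in $S$, which gives $|zf'/f-1|\le2|z|/(1-|z|)$.

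\subsection{Complete and slit vector fields}
We follow \cite[Sections 3 and 5]{ITV}. The complete holomorphic vector fields in $\HH$ are the real linear combinations of $\ell_{-1},\ell_0,\ell_1$. The flow of $\ell_1$ is the parabolic rotation $r_c(z)=z/(1+cz)$, $c\in\R$. The field $\ell_{-2}$ is semicomplete, and its flow grows a slit.

Our base function is
\[
 K(z)=z^{-2},
\]
the Koebe map of $\HH$ onto $\C\setminus[0,\infty)$ with its pole at the origin. The inversion $z\mapsto-1/z$ carries $\ell_{-2}$ to $-\ell_2$. The flow of $-\ell_2$ turns $K$ into $K-2t$, so it lengthens the slit of $K$.

\section{Perturbations of the Koebe function}\label{sec:counter}

Throughout this section $\delta=1-3\alpha$. For $\delta\ne0$ we have $I_\alpha K=z^\delta$. This power is univalent in $\HH$ if and only if $|\delta-1|\le1$, which is the source of Royster's bound $1/3$. We show that the borderline case is unstable.

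\subsection{Action of $I_\alpha$ on the fields $\ell_n$}

\begin{proposition}\label{prop:eigen}
Let $\re\delta>0$ and $n\ge1$. Suppose that $f=K\circ\varphi+\mathrm{const}$ near $0$, where $\varphi(z)=z+\tau z^{n+1}+O(z^{n+2})$ is holomorphic at $0$. Then $I_\alpha f=\zeta^\delta$ near $0$ in $\HH$, where $\zeta$ is holomorphic at $0$ and
\[
 \zeta(z)=z+\lambda_n(\alpha)\,\tau z^{n+1}+O(z^{n+2}).
\]
Here $\log\zeta=\log z+\log(\zeta/z)$, with $0<\arg z<\pi$ and the last term vanishing at $0$.
\end{proposition}
\begin{proof}
We have $f'=-2z^{-3}\bigl(1+(n-2)\tau z^n+\dots\bigr)$. Raising to the power $\alpha$ and integrating term by term, we obtain a constant multiple of $z^\delta Q(z)$, where
\[
 Q(z)=1+\frac{\delta\,\alpha\,(n-2)}{\delta+n}\,\tau z^n+O(z^{n+1})
\]
is holomorphic at $0$. Put $\zeta=zQ^{1/\delta}$.
\end{proof}

\begin{lemma}\label{lem:overlap}
In Proposition~\ref{prop:eigen}, let $|\alpha|=1/3$, let $n$ be odd, and let $\im(\lambda_n(\alpha)\tau)<0$. Then $I_\alpha f$ is not univalent in $\HH$.
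\end{lemma}
\begin{proof}
Since $|\delta-1|=1$, we have $\re(1/\delta)=1/2$. Hence $2\pi i/\delta=\log q+i\pi$ for some $q>0$. The local inverse of $\zeta$ is $Z(x)=x-\lambda_n\tau x^{n+1}+O(x^{n+2})$, and $n+1$ is even. Therefore $\im Z(x)>0$ for all small real $x\neq0$.

For small $x>0$ put $z_1=Z(x)$ and $z_2=Z(-qx)$. These points lie in $\HH$, with arguments close to $0$ and $\pi$, respectively. Thus $\log\zeta(z_1)=\log x$ and $\log\zeta(z_2)=\log x+2\pi i/\delta$, so that $\zeta(z_1)^\delta=\zeta(z_2)^\delta$.
\end{proof}

\subsection{Example 1: the complete field $\ell_1$}
Let $|\alpha|=1/3$ and $\alpha\notin\R$. For real $c$, the function
\begin{equation}\label{eq:fc}
 f_c(z)=K\circ r_{-c}(z)=(z^{-1}-c)^2
\end{equation}
maps $\HH$ conformally onto the same slit domain as $K$. Proposition~\ref{prop:eigen} applies with $n=1$ and $\tau=c$, and
\[
 \im(\lambda_1\tau)=-c\,\im\frac{\alpha}{2-3\alpha}=-\frac{2c\,\im\alpha}{|2-3\alpha|^2}.
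\]
If $c$ has the sign of $\im\alpha$, then $I_\alpha f_c$ is not univalent by Lemma~\ref{lem:overlap}.

\subsection{Example 2: a translated slit field}
Let $\alpha=-1/3$. Now $\lambda_1$ is real, but $\lambda_3=-1/15$ is negative. A perturbation that opens the slit of $K$ at this order therefore makes the image of $I_\alpha f$ overlap. Put
\[
 V(w)=w+\ell_{-2}(w+i)=w-\frac1{w+i},\qquad w\in\HH.
\]
Then $\im V>0$, and $\re V'>0$ because $|w+i|>1$. So $V$ is a univalent self-map of $\HH$, and
\[
 f(z)=V(-1/z)^2=\Bigl(\frac1z-\frac{z}{1-iz}\Bigr)^2=\frac1{z^2}-2-2iz+O(z^2)
\]
is univalent in $\HH$. Near the origin $f=K\circ\varphi-2$, where $\varphi(z)=z+iz^4+O(z^5)$. Lemma~\ref{lem:overlap}, with $n=3$ and $\tau=i$, shows that $I_{-1/3}f$ is not univalent.

\subsection{Example 3: a slowly varying multiple of $\ell_0$}
Let $\alpha=1/3$. This is the pole of $\lambda_0$, and $I_{1/3}K=\log z$ maps $\HH$ onto a strip. We perturb $K$ by a rotation that depends slowly on the scale, and so bend the strip into a loop.

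Write $z=e^\xi$, where $0<\im\xi<\pi$. For small $\varepsilon>0$ put
\[
 \Lambda(\xi)=(2-\varepsilon^{3/2})\,\xi-6i\arctan(\varepsilon\xi),\qquad f(e^\xi)=e^{-\Lambda(\xi)}.
\]
Uniformly in the strip, $(1+\varepsilon^2\xi^2)^{-1}$ is bounded and has imaginary part $O(\varepsilon)$. Hence
\[
 |\Lambda'(\xi)-1|^2=1-2\varepsilon^{3/2}+O(\varepsilon^2)<1.
\]

We first check that $f$ is univalent. If $f(e^{\xi_1})=f(e^{\xi_2})$, then $(\xi_1-\xi_2)m=2\pi ik$, where $k\in\mathbb Z$ and $m$ is the mean of $\Lambda'$ over $[\xi_1,\xi_2]$. Since $|m-1|<1$, we have $\re(1/m)>1/2$. If $k\ne0$, this gives $|\im(\xi_1-\xi_2)|>\pi$, which is impossible. Thus $k=0$ and $\xi_1=\xi_2$.

Since $f'(e^\xi)=-\Lambda'e^{-\Lambda-\xi}$, we can normalize $g=I_{1/3}f$ so that $g(i)=0$ and
\[
 \frac{d}{d\xi}\,g(e^\xi)=(\Lambda'/2)^{1/3}\exp\bigl(\varepsilon^{3/2}\xi/3+2i\arctan(\varepsilon\xi)\bigr).
\]
As $\varepsilon\to0$, the curves $\gamma_\varepsilon(t)=\varepsilon\,g(ie^{t/\varepsilon})$ converge in $C^1$, on compact subsets of $\R$, to
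\[
 \gamma(t)=\int_0^t e^{2i\arctan s}\,ds=2\arctan t-t+i\log(1+t^2).
\]
Let $t_0\in(\pi/2,\pi)$ solve $t_0=2\arctan t_0$. Then $\gamma(t_0)=\gamma(-t_0)$, and the tangent vectors $\gamma'(\pm t_0)=e^{\pm it_0}$ are linearly independent over $\R$. A transversal crossing persists under $C^1$-small perturbations. Hence $\gamma_\varepsilon$ is not injective for small $\varepsilon$, and neither is $g$.

\medskip
The three examples are compared in the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Exponent, $|\alpha|=1/3$ & Perturbation of $K$ & Cause of the overlap\\ \hline
$\alpha\notin\R$ & $c\,\ell_1$, $c\in\R$ & $\lambda_1\notin\R$\\ \hline
$\alpha=-1/3$ & $i\ell_3$ & $\lambda_3<0$\\ \hline
$\alpha=1/3$ & slowly varying multiple of $i\ell_0$ & $\lambda_0=\infty$\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{theorem}\label{th:circle}
No point of the circle $|\alpha|=1/3$ belongs to $\A$. Consequently, there is $\varepsilon_0>0$ such that for every $\alpha\ne1$ with $|\alpha|\ge1/3-\varepsilon_0$, the function $I_\alpha f$ fails to be univalent for some $f\in S$.
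\end{theorem}
\begin{proof}
The first statement follows from the three examples and Lemma~\ref{lem:transfer}. By Royster's theorem, $\A\setminus\{1\}=\A\cap\{|\alpha|\le1/3\}$. This set is compact, and it misses the circle.
\end{proof}

\subsection{An explicit exponent}
Away from the origin, the overlap in Example~1 is large enough to survive a considerable decrease of $|\alpha|$. In this subsection $\delta=1-\frac9{10}i$. For real $\beta$ let
\[
 G_\beta(z)=\int_0^z s^{\delta-1}(1-s)^{i\beta}\,ds,\qquad z\in\HH,
\]
where $0<\arg s<\pi$ and $-\pi<\arg(1-s)<0$. The integrand is bounded, so $G_\beta$ is continuous in $\overline\HH$.

\begin{proposition}\label{prop:explicit}
The functions $G_{3/10}$ and $G_{9/20}$ are not univalent in $\HH$.
\end{proposition}
\begin{proof}
Let $x=11/10$ if $\beta=3/10$, and $x=1$ if $\beta=9/20$. Using the principal logarithm, put
\begin{equation}\label{eq:omega}
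 \omega=\frac{\log(\delta\,G_\beta(x))+2\pi i}{\delta}.
\end{equation}
In the Appendix we verify that, in both cases,
\begin{equation}\label{eq:box}
 \re\omega<-2.5,\qquad 3<\im\omega<3.1.
\end{equation}

In $U=\HH\cap\{|z|<1/10\}$ we have $\delta\,G_\beta(z)=z^\delta Q(z)$, where
\[
 Q(z)=\delta\int_0^1 s^{\delta-1}(1-sz)^{i\beta}\,ds.
\]
For $|u|\le1/10$ we have $|\log(1-u)|\le\frac{10}9|u|$, and so $|(1-u)^{i\beta}-1|\le e^{|u|/2}-1\le0.52\,|u|$. Since $|s^{\delta-1}|=1$ and $|\delta|<1.35$, it follows that $|Q-1|\le0.026\,|\delta|$ and $|\delta^{-1}\log Q|<0.03$ in $U$.

By \eqref{eq:box}, the exponential maps the disk $\{|\xi-\omega|\le0.03\}$ into $U$, and $0<\im\xi<\pi$ on this disk. Therefore $\xi\mapsto\omega-\delta^{-1}\log Q(e^\xi)$ maps the disk continuously into itself, and has a fixed point $\xi$. At this point
\[
 \delta\,G_\beta(e^\xi)=e^{\delta\omega}=\delta\,G_\beta(x).
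\]
Thus $G_\beta(x)$ lies in the open set $G_\beta(U)$. So does $G_\beta(z)$ for all $z\in\HH$ close to $x$, and such points are not in $U$.
\end{proof}

\begin{theorem}\label{th:explicit}
We have $3i/10\notin\A$. In particular, $r_I<3/10$.
\end{theorem}
\begin{proof}
The function $f_1$ in \eqref{eq:fc} has derivative $-2(1-z)z^{-3}$, so $I_{3i/10}f_1=G_{3/10}$. Apply Lemma~\ref{lem:transfer} and recall that $\A$ is closed.
\end{proof}

\section{Borderline L\"owner chains}\label{sec:chain}

In this section we study locally univalent functions that satisfy Ahlfors' condition \cite{Ahlfors}
\begin{equation}\label{eq:ahlfors}
 \Bigl|\rho\,\frac{g''}{g'}+c\,\partial\rho\Bigr|\le1,
\end{equation}
where $c\in\C$ and $|c|\le1/2$. Pfaltzgraff's theorem rests on the fact that $g=I_\alpha f$ satisfies \eqref{eq:ahlfors} with $c=2\alpha$ when $|\alpha|\le1/4$. In $\HH$ the associated L\"owner chain is
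\[
 g_t(z)=g(z+it)-\frac{2it}{1-c}\,g'(z+it),\qquad
 \frac{\partial g_t}{\partial t}=-i\,\frac{1+\mu}{1-\mu}\,g_t',
\]
where $\mu=c+2it\,(g''/g')(z+it)$. Its vector field is tangent to $\R$ at the points that correspond to equality in \eqref{eq:ahlfors}. We show that $g$ can identify two boundary points only if the chain stands still on a set of such points. The idea of examining the boundary behavior in a borderline univalence criterion goes back to Becker and Pommerenke \cite{BP} and to Gehring and Pommerenke \cite{GP}.

\subsection{A compact family}
To treat disks and the half-plane together, for $0\le\kappa\le3$ we put
\[
 D_\kappa=\{z:\rho(z)>0\},\qquad \rho(z)=2\im z-\kappa|z|^2.
\]
Thus $D_0=\HH$, and for $\kappa>0$ the domain $D_\kappa$ is the disk with center $i/\kappa$ and radius $1/\kappa$. The notation $\rho$ agrees with Section~\ref{sec:prelim}. We have $|\partial\rho|^2=1-\kappa\rho$, and the reflection in $\partial D_\kappa$ is $z^*=z-\rho(z)/\partial\rho(z)$. The point $z_0=i/2$ satisfies $\rho(z_0)\ge1/4$.

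Let $\B_\kappa$ be the class of locally univalent functions in $D_\kappa$ such that
\[
 g(z_0)=0,\qquad g'(z_0)=1,\qquad \rho\,|g''/g'|\le9/5.
\]
For a fixed $c$ with $|c|\le1/2$, Ahlfors' extension of $g\in\B_\kappa$ is
\[
 W=g\ \text{ in }\overline{D_\kappa},\qquad W(z)=w(z^*)\ \text{ outside }\overline{D_\kappa},\qquad
 w(z)=g(z)+\frac{z^*-z}{1-c}\,g'(z).
\]
In $\HH$ this means $W(x-it)=g_t(x)$. The next lemma supplies the boundary values of $g$.

\begin{lemma}\label{lem:compact}
Every $g\in\B_\kappa$ extends continuously to $\overline{D_\kappa}$. If $g_n\in\B_{\kappa_n}$ and $\kappa_n\to\kappa$, then a subsequence converges locally uniformly in $D_\kappa$ to some $g\in\B_\kappa$. Along any such subsequence, the extensions $W_n$ converge to $W$ locally uniformly in $\C$, and $W$ is continuous.
\end{lemma}
\begin{proof}
For $g\in\B_\kappa$ we have $|\log g'(z)|\le\frac9{10}\,d(z,z_0)$. This gives the convergent subsequence. Together with \eqref{eq:cosh}, it also gives
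\begin{equation}\label{eq:growth}
 |g'(z)|\le C_R\,\rho(z)^{-9/10},\qquad z\in D_\kappa,\ |z|\le R,
\end{equation}
where $C_R$ depends only on $R$. By concavity, $\rho(z+s(z_0-z))\ge s/4$ for $z\in\overline{D_\kappa}$ and $0<s\le1$. Hence the integrand in
\[
 g(z)=(z-z_0)\int_0^1g'\bigl(z+s(z_0-z)\bigr)\,ds
\]
is $O(s^{-9/10})$, uniformly in $\kappa$, $g$ and bounded $z$. By dominated convergence, this formula extends $g$ continuously to $\overline{D_\kappa}$. For the same reason, $g_n(z_n)\to g(z)$ whenever $z_n\in\overline{D_{\kappa_n}}$ and $z_n\to z$.

By \eqref{eq:growth}, the term $(z^*-z)g'(z)$ is $O(\rho(z)^{1/10})$ near the boundary, again uniformly on bounded sets. It follows that $W_n(z_n)\to W(z)$ for every convergent sequence $z_n\to z$ in $\C$. This implies the last assertion.
\end{proof}

\subsection{Injectivity up to the boundary}
Direct differentiation gives
\[
 \partial w=-\frac{g'}{(1-c)\,\partial\rho}\Bigl(\rho\,\frac{g''}{g'}+c\,\partial\rho\Bigr),\qquad
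 \bar\partial w=-\frac{g'}{(1-c)\,(\partial\rho)^2},
\]
except at the center of the disk, which corresponds to $\infty$. Hence
\begin{equation}\label{eq:dilatation}
 \Bigl|\frac{\partial w}{\bar\partial w}\Bigr|=|\partial\rho|\,\Bigl|\rho\,\frac{g''}{g'}+c\,\partial\rho\Bigr|.
\end{equation}
The Jacobian of $W$ at $z^*$ is positive whenever this number is less than $1$.

\begin{proposition}\label{prop:rigid}
Let $0\le\kappa\le2$, and let $g\in\B_\kappa$ satisfy \eqref{eq:ahlfors}. If $g$ is not injective in $\overline{D_\kappa}$, then $\kappa=0$, and there is a non-empty set $X\subset\HH$ without isolated points on which equality holds in \eqref{eq:ahlfors} and $w$ is constant.
\end{proposition}

\begin{proof}
The argument has three steps.

\medskip
\textbf{Claim 1.} The restriction of $g$ to any disk $D'\subset D_\kappa$ satisfies \eqref{eq:ahlfors} with the function $\rho'$ of that disk.

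\textbf{Claim 2.} The extension $W$ is a locally uniform limit of homeomorphisms of $\C$.

\textbf{Claim 3.} The extension $W$ is constant on a continuum $E$ with more than one point.
\medskip

Let us first deduce the proposition from Claim~3. The set $E$ has no isolated points, so $W$ is not locally injective at any point of $E$. In particular, $E$ misses $D_\kappa$. If $E$ were contained in $\partial D_\kappa$, then $g$ would be constant on an arc, and hence constant by the reflection principle. Therefore $E\setminus\overline{D_\kappa}$ is non-empty. It is relatively open in $E$, so it has no isolated points.

Let $X$ be the reflection of this set. Then $w$ is constant on $X$, and its Jacobian vanishes there. So the right-hand side of \eqref{eq:dilatation} equals $1$ on $X$. This forces equality in \eqref{eq:ahlfors} and $|\partial\rho|=1$, that is, $\kappa=0$.

\medskip
\textbf{Proof of Claim 1.} Condition \eqref{eq:ahlfors} reads $|g''/g'+c\,\partial\log\rho|\le1/\rho$. Since $|c|\le1$, it is enough to show that
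\[
 |\partial\log\rho'-\partial\log\rho|\le1/\rho'-1/\rho\quad\text{in }D'.
\]
Both sides transform in the same way under M\"obius maps. We may thus assume that the larger domain is $\D$, the point is $0$, and $D'=\{|z-a|<R\}$ with $|a|<R\le1-|a|$. The inequality becomes $|a|\le R-R^2+|a|^2$, which is $(R-|a|)(1-R-|a|)\ge0$.

\medskip
\textbf{Proof of Claim 2.} For small $\varepsilon>0$ put $\kappa_\varepsilon=(1/\kappa-\varepsilon)^{-1}$ if $\kappa>0$, and $\kappa_\varepsilon=\varepsilon$ if $\kappa=0$. Then $i\varepsilon+\overline{D_{\kappa_\varepsilon}}\subset D_\kappa$. Let $g^\varepsilon$ be the function $g(\cdot+i\varepsilon)$, renormalized at $z_0$. By Claim~1 it satisfies \eqref{eq:ahlfors} in $D_{\kappa_\varepsilon}$, and so it belongs to $\B_{\kappa_\varepsilon}$. By Lemma~\ref{lem:compact}, its extension $W^\varepsilon$ converges to $W$ as $\varepsilon\to0$.

The function $g^\varepsilon$ is holomorphic and locally univalent near the closed disk. The number \eqref{eq:dilatation} is less than $1$ in the open disk, where $|\partial\rho|<1$, and equals $|c|$ on the circle. Hence $W^\varepsilon$ is continuous, and is smooth with positive Jacobian on each closed side of the circle. It is therefore a local homeomorphism. Moreover, $W^\varepsilon(z)/z$ has a non-zero limit at infinity. A proper local homeomorphism of $\C$ is a homeomorphism.

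\medskip
\textbf{Proof of Claim 3.} Let $W(z_1)=W(z_2)$ with $z_1\neq z_2$, and let $W_n\to W$ be the homeomorphisms from Claim~2. The preimage under $W_n$ of the segment $[W_n(z_1),W_n(z_2)]$ is an arc from $z_1$ to $z_2$. Stop it when it first reaches the circle $|z-z_1|=|z_2-z_1|$. A subsequence of the stopped arcs converges in the Hausdorff metric to a continuum $E$ that joins $z_1$ to this circle. The segments shrink to the point $W(z_1)$, so $W$ is constant on $E$.
\end{proof}

\section{Univalence beyond the bound $1/4$}\label{sec:beyond}

\subsection{The transform $I_\alpha$}
Proposition~\ref{prop:rigid} and the case of equality in Bieberbach's inequality leave only Koebe functions to be examined. The following lemma disposes of them.

\begin{lemma}\label{lem:koebe}
Let $|\alpha|=1/4$, $|c|\le 1/2$, and let $M$ be an automorphism of $\HH$. Let $g'$ be a non-zero constant multiple of $((M^2)')^\alpha$ or of $(M^2)^\alpha$. Suppose that $w=g-2i(\im z)\,g'/(1-c)$ is constant on a non-empty subset of $L=M^{-1}(i\R_+)$ without isolated points. Then $g$ is injective in $\overline\HH$.
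\end{lemma}
\begin{proof}
After an affine automorphism of $\HH$, the geodesic $L$ is either $i\R_+$ or the upper unit semicircle.

In the first case $M^2$ is a multiple of $z^{\pm2}$. Up to an affine map, $g=z^\nu$, where $\nu$ is one of $1+\alpha$, $1-3\alpha$, $1\pm2\alpha$. Then $|\nu-1|<1$, so $\re\nu>0$ and $\re(1/\nu)>1/2$. Such a power is injective in $\overline\HH$.

In the second case $M^2$ is a multiple of $\bigl(\frac{z-1}{z+1}\bigr)^{\pm2}$, and $g''/g'$ is a rational function whose only poles are $\pm1$. On $L$ we have $\bar z=1/z$, so there $w$ coincides with the holomorphic function $g+(z^{-1}-z)g'/(1-c)$. By the identity theorem, this function is constant in $\HH$. Differentiating it, we get
\[
 z^{-2}=-c+(z^{-1}-z)\,g''/g'.
\]
The right-hand side has at most a simple pole at $0$, so this case does not occur.
\end{proof}

\begin{theorem}\label{th:lower}
There is $r>1/4$ such that $I_\alpha f$ is univalent for all $f\in S$ and all $|\alpha|\le r$.
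\end{theorem}
\begin{proof}
Suppose not. Then there are $\alpha_n\to\alpha$ with $|\alpha|\le1/4$ and $|\alpha_n|\le3/10$, and functions $f_n\in S$, such that $g_n=I_{\alpha_n}f_n$ takes the same value at two distinct points $z_n,z_n'$. By Theorem~\ref{th:distortion},
\begin{equation}\label{eq:95}
 \rho\,|g_n''/g_n'|\le6|\alpha_n|\le9/5.
\end{equation}

We apply a complex affine change of the variable, after which $|z_n-z_n'|=1$, the disk is $D_{\kappa_n}$, and $0$ is a boundary point nearest to $z_n$. The diameter of the disk exceeds $1$, so $\kappa_n<2$.

We also have $|z_n|<3$. Indeed, otherwise $\rho\ge2$ on the segment $[z_n,z_n']$. By \eqref{eq:95}, the argument of $g_n'/g_n'(z_n)$ would then be at most $9/10<\pi/2$ in absolute value on this segment, and $g_n(z_n')\neq g_n(z_n)$.

Normalize $f_n$ and $g_n$ to have value $0$ and derivative $1$ at $z_0$, so that $g_n\in\B_{\kappa_n}$. Along a subsequence, $\kappa_n\to\kappa\in[0,2]$, $z_n\to z$, $z_n'\to z'$, and $f_n$ converges to a univalent function $f$ in $D_\kappa$. By Lemma~\ref{lem:compact}, the limit $g=I_\alpha f$ satisfies $g(z)=g(z')$, where $z,z'\in\overline{D_\kappa}$ and $|z-z'|=1$.

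By Theorem~\ref{th:distortion}, $g$ satisfies \eqref{eq:ahlfors} with $c=2\alpha$. Proposition~\ref{prop:rigid} now gives $\kappa=0$ and a set $X$ on which equality holds and $w$ is constant. Equality implies that $|\alpha|=1/4$, $f=AM^2+B$ and $X\subset M^{-1}(i\R_+)$. By Lemma~\ref{lem:koebe}, $g$ is injective in $\overline\HH$, a contradiction.
\end{proof}

\begin{corollary}
If $f\in S$ and $|\alpha|<r_I$, then $I_\alpha f$ has a quasiconformal extension to the plane whose Beltrami coefficient is bounded by $|\alpha|/r_I$. In particular, the domains $I_\alpha f(\D)$ with $f\in S$ and $|\alpha|=1/4$ are quasidisks with a common constant.
\end{corollary}
\begin{proof}
The maps $I_\alpha f$, $|\alpha|<r_I$, form a holomorphic motion of $\D$, with $I_0f$ the identity. By S{\l}odkowski's theorem \cite{Slodkowski}, it extends to a holomorphic motion of the plane. The maps of such a motion are quasiconformal with the stated bound.
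\end{proof}

\subsection{The transform $J_\alpha$}
If $f$ is univalent in a disk and vanishes at its center $a$, then $J_\alpha f$ is a primitive of $h^\alpha$, where $h=f/(z-a)$. This definition is again invariant under complex affine changes of the variable, and the set of exponents that preserve univalence is closed.

\begin{theorem}\label{th:KM}
There is $r>1/4$ such that $J_\alpha f$ is univalent for all $f\in S$ and all $|\alpha|\le r$. For $\alpha=9i/20$ there is $f\in S$ such that $J_\alpha f$ is not univalent.
\end{theorem}
\begin{proof}
Suppose that the first statement fails. Choose $\alpha_n\to\alpha$ and $g_n=J_{\alpha_n}f_n$ as in the proof of Theorem~\ref{th:lower}. Part (3) of Theorem~\ref{th:distortion} gives $\rho\,|g_n''/g_n'|\le4|\alpha_n|$, so the same renormalization applies. We obtain a limit $g\in\B_\kappa$ that is not injective in $\overline{D_\kappa}$ and satisfies \eqref{eq:ahlfors} with $c=0$. By Proposition~\ref{prop:rigid}, $\kappa=0$, and there is a set $X$ on which equality holds and $w$ is constant.

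Normalize $h_n=f_n/(z-i/\kappa_n)$ by $h_n(z_0)=1$. Since $\rho\,|h_n'/h_n|\le4$, a subsequence converges in $\HH$ to a function $h$ without zeros, and $g'=h^\alpha$. Because $\kappa_n\to0$, the univalent functions
\[
 \frac{f_n(z)}{f_n(z_0)}=h_n(z)\,\frac{z-i/\kappa_n}{z_0-i/\kappa_n}
\]
also converge to $h$. Equality on $X$ shows that $h$ is not constant, so it is univalent. By part (2) of Theorem~\ref{th:distortion}, $|\alpha|=1/4$, $h=AM^2$ and $X\subset M^{-1}(i\R_+)$. Lemma~\ref{lem:koebe} gives a contradiction.

For the second statement, consider the univalent function
\[
 F(z)=K\circ r_{-1/2}(z)-\tfrac14=(1-z)z^{-2},\qquad z\in\HH.
\]
The function $F-F(iR)$ is univalent in $D_{1/R}$ and vanishes at the center. As $R\to\infty$,
\[
 -iR\,\frac{F(z)-F(iR)}{z-iR}\longrightarrow F(z)
\]
locally uniformly in $\HH$. If $J_\alpha$ preserved $S$, then a primitive of $F^\alpha=z^{-2\alpha}(1-z)^\alpha$ would be univalent in $\HH$, by Hurwitz's theorem. For $\alpha=9i/20$ this primitive is $G_{9/20}$, which contradicts Proposition~\ref{prop:explicit}.
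\end{proof}

Theorems~\ref{th:explicit}, \ref{th:lower} and~\ref{th:KM} together prove \eqref{eq:main}.

\appendix
\section{Explicit values of $\omega$}

Here we verify \eqref{eq:box}. Recall that $\delta=1-0.9i$, so that
\[
 \delta^{-1}=(1+0.9i)/1.81,\qquad \log\delta=0.2967-0.7328i
\]
(the latter to four decimals). Euler's beta integral gives
\[
 G_\beta(1)=\frac{\Gamma(1-0.9i)\,\Gamma(1+i\beta)}{(1-(0.9-\beta)i)\,\Gamma(1-(0.9-\beta)i)}.
\]
With $\gamma_E$ denoting Euler's constant, we have
\[
 |\Gamma(1+iy)|^2=\frac{\pi y}{\sinh\pi y},\qquad
 \arg\Gamma(1+iy)=-\gamma_Ey+\sum_{n\ge1}\Bigl(\frac yn-\arctan\frac yn\Bigr).
\]
These formulas yield the following values, with errors less than $10^{-4}$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$y$ & $0.3$ & $0.45$ & $0.6$ & $0.9$\\ \hline
$\log|\Gamma(1+iy)|$ & $-0.0719$ & $-0.1567$ & $-0.2673$ & $-0.5457$\\ \hline
$\arg\Gamma(1+iy)$ & $-0.1628$ & $-0.2266$ & $-0.2727$ & $-0.3071$\\ \hline
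\end{tabular}
\end{center}

\subsection{The case $\beta=9/20$}
With an error less than $10^{-3}$, we get $\log G_\beta(1)=-0.6379+0.2767i$. Substituting into \eqref{eq:omega}, we find
\[
 |\omega-(-3.086+3.050i)|<0.01.
\]

\subsection{The case $\beta=3/10$}
With errors less than $10^{-3}$, we get $\log G_\beta(1)=-0.5041+0.4119i$ and $G_\beta(1)=0.5535+0.2418i$. To the right of $1$ we have $\arg(1-s)=-\pi$, and so
\[
 G_\beta(1.1)-G_\beta(1)=e^{0.3\pi}\int_0^{0.1}t^{0.3i}(1+t)^{-0.9i}\,dt.
\]
Since $|(1+t)^{-0.9i}-1|\le0.9\,t$, this differs by less than $0.012$ from
\[
 e^{0.3\pi}\,\frac{0.1^{1+0.3i}}{1+0.3i}\approx0.1365-0.2045i.
\]
Hence $|G_\beta(1.1)-(0.690+0.037i)|<0.014$, and $\log(\delta\,G_\beta(1.1))$ lies within $0.022$ of $-0.073-0.679i$. Therefore
\[
 |\omega-(-2.827+3.060i)|<0.02.
\]
In both cases \eqref{eq:box} follows.

\end{document}
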